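\documentclass[a4paper, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Loewner chains with colliding slits]{A sharp condition for Loewner chains with infinitely many colliding slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the chordal Loewner equation
$$\frac{\partial g}{\partial t}(z,t)=\sum_{n}\frac{2b_n(t)}{g(z,t)-\lambda_n(t)}$$
with countably many driving functions, which may meet, cross and accumulate. We give a sharp condition on their local Lip-$\frac12$ norms under which the equation generates quasislits that intersect exactly as the graphs of the $\lambda_n$ do. In particular, norms below $4\sqrt{b_n}$ suffice away from collisions, norms below $2\sqrt2\sqrt{b_n}$ always suffice, and both constants are optimal. We also prove that the spirals and the non-tangential intersections produced by the driving functions $k_n\sqrt{1-t}$ are stable.
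\end{abstract}

\maketitle

\section{Introduction}

Let $n$ run over $\mathbb N$, or over a finite initial segment of it. Given continuous \textit{driving functions} $\lambda_n:[0,1]\to\R$ and continuous \textit{weights} $b_n:[0,1]\to(0,+\infty)$ with $B:=\sum_n\max b_n<+\infty$, the chordal Loewner equation in the upper half-plane $\H$ is
\begin{equation}\label{LE}
\frac{\partial}{\partial t}g_t(z)=\sum_n\frac{2b_n(t)}{g_t(z)-\lambda_n(t)},\qquad g_0(z)=z.
\end{equation}
Let $H_t$ be the set of those $z$ for which the solution exists in $\H$ throughout $[0,t]$. Then $g_t$ maps $H_t$ conformally onto $\H$, and we write $f_t:=g_t^{-1}$. A basic problem is to decide when the \textit{traces}
\begin{equation}\label{trace}
\gamma_n(t):=\lim_{y\to0^+}f_t(\lambda_n(t)+iy)
\end{equation}
exist, are curves, and account for the \textit{hulls} $K_t:=\H\setminus H_t$.

For one driving function of weight $1$, the classical answer involves the norm
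$$\|\lambda\|_I:=\sup_{s,t\in I,\ s\ne t}\frac{|\lambda(t)-\lambda(s)|}{\sqrt{|t-s|}},\qquad \|\lambda\|:=\|\lambda\|_{[0,1]}.$$
Marshall and Rohde \cite{MR} proved that a small norm produces a \textit{quasislit}. By this we mean a simple curve $\gamma$ with $\gamma(0)\in\R$ such that, for some constant $C$,
$$|\gamma(t)-\gamma(0)|\le C\Im\gamma(t),\qquad \operatorname{diam}\gamma([s,t])\le C|\gamma(t)-\gamma(s)|.$$
Lind \cite{Lind} showed that $\|\lambda\|<4$ is enough. The chains driven by $k\sqrt{1-t}$, computed in \cite{KNK}, show that $4$ is optimal. Lind, Marshall and Rohde \cite{LMR} proved that the behaviour of these chains as $t\to1^-$ is stable for $|k|\neq4$, and that a driving function asymptotic to $4\sqrt{1-t}$ need not generate a curve.

Less is known about several slits. Schleissinger \cite{Sch} extended Lind's condition for simple curves to finitely many driving functions that stay apart. Healey and Menon \cite{HM} combined his theorem with an analysis of square-root branching in order to embed trees. For infinitely many slits, M.~and N.~Technau \cite{TT} derived the equation from a given family of separated slits. Explicit solutions are available for constant weights and $\lambda_n(t)=k_n\sqrt{1-t}$. They were found by Theodosiadis \cite{Th} for finitely many $k_n$, and by Theodosiadis and Zarvalis \cite{TZ} for uniformly separated sequences. Their geometry is read off from the roots of
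\begin{equation}\label{P}
P(z):=z+\sum_n\frac{4b_n}{z-k_n}.
\end{equation}
A root in $\H$ makes the slits spiral towards it. Otherwise the slits return to $\R$, and they do so non-tangentially, tangentially or orthogonally, at a simple, double or triple root respectively.

We know of no earlier general criterion for the existence of the traces when the driving functions meet or accumulate. In those situations a slit cannot be isolated from the others and treated by the one-slit theory. The purpose of this article is to show that the explicit chains above govern the general equation.

\begin{define}\label{subcritical}
Let $S$ be a non-empty set of indices, let $(b_n)_{n\in S}$ be summable positive numbers and let $0\le L_n<+\infty$. The family $(b_n,L_n)_{n\in S}$ is \textit{subcritical} if, for every choice of $k_n\in[-L_n,L_n]$, the function \eqref{P}, summed over $S$, has a root in $\H$.

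For equation \eqref{LE}, put $L_n(t):=\lim_{\delta\to0^+}\|\lambda_n\|_{[t-\delta,t+\delta]\cap[0,1]}$. The equation is \textit{admissible at time $t$} if $(b_n(t),L_n(t))_{n\in S}$ is subcritical for every non-empty $S$ such that the points $\lambda_n(t)$, $n\in S$, coincide.
\end{define}

Sets with one element are included, so admissibility requires every $L_n(t)$ to be finite. The next proposition turns the condition into numerical bounds.

\begin{proposition}\label{constants}
\textup{(1)} A single pair $(b,L)$ is subcritical if and only if $L<4\sqrt b$.

\textup{(2)} A finite or infinite family with $L_n<2\sqrt2\sqrt{b_n}$ for all $n$ is subcritical.

\textup{(3)} Two copies of $(b,L)$ form a subcritical family if and only if $L<2\sqrt2\sqrt b$.
\end{proposition}

We equip $[0,1]\times\R$ with the parabolic metric
$$d((t,x),(s,x')):=\max\{\sqrt{|t-s|},|x-x'|\}.$$
Our main result says that the Loewner equation reproduces the graphs of its driving functions.

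\begin{thm}\label{main}
Assume that \eqref{LE} is admissible at every $t\in[0,1]$. Then all the limits \eqref{trace} exist, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] Every $\gamma_n$ is a H\"older continuous quasislit.
\item[\textup{(2)}] We have $\gamma_n(t)=\gamma_m(s)$ if and only if $t=s$ and $\lambda_n(t)=\lambda_m(t)$. Moreover, the map $\Gamma:(t,\lambda_n(t))\mapsto\gamma_n(t)$ is quasisymmetric on every finite union $G$ of the graphs. That is, for distinct $p,q,q'\in G$,
$$\frac{|\Gamma(p)-\Gamma(q)|}{|\Gamma(p)-\Gamma(q')|}\le C\max\{\theta^\alpha,\theta^2\},\qquad \theta=\frac{d(p,q)}{d(p,q')},$$
where $C,\alpha>0$ may depend on $G$.
\item[\textup{(3)}] The domain $H_t$ is the component of $\H\setminus\overline{\bigcup_n\gamma_n([0,t])}$ that contains $\{\Im z>2\sqrt B\}$.
\end{enumerate}
\end{thm}

For example, take constant weights. If no two graphs meet and $\|\lambda_n\|<4\sqrt{b_n}$, we obtain pairwise disjoint quasislits, even when the points $\lambda_n(t)$ are dense in $\R$. If $\|\lambda_n\|<2\sqrt2\sqrt{b_n}$, the theorem applies however the graphs intersect. It also applies to every family of driving functions with square-integrable derivatives, since then $L_n(t)=0$.

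Subcriticality is the exact threshold, for every choice of weights. For finite families it is also the threshold for the mere existence of continuous traces.

\begin{thm}\label{sharp}
Assume that $(b_n,L_n)_{n\in S}$ is not subcritical, and consider \eqref{LE} with index set $S$ and constant weights $b_n$.
\begin{enumerate}
\item[\textup{(1)}] There are driving functions with $\|\lambda_n\|\le L_n$ and $\lambda_n(1)=0$ for which $f_1(iy)$ has no limit in $\H$ as $y\to0^+$. In particular, no $\gamma_n$ is a quasislit.
\item[\textup{(2)}] Let $S$ be finite and $\epsilon>0$. There are driving functions with $\|\lambda_n\|\le L_n+\epsilon$, smooth and pairwise distinct at every $t<1$, for which some trace winds infinitely many times around a disc. This trace has no limit as $t\to1^-$.
\end{enumerate}
\end{thm}

Finally, we extend the stability theorems of \cite{LMR} to countably many slits. Thus the two generic cases of \cite{TZ} do not depend on exact self-similarity.

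\begin{thm}\label{stable}
Let the weights be constant and let \eqref{LE} be admissible at every $t<1$. Assume that there are distinct real numbers $k_n$, and numbers $\delta_n>0$, such that
\begin{equation}\label{asymp}
\lim_{t\to1^-}\sup_n\left|\frac{\lambda_n(t)}{\sqrt{1-t}}-k_n\right|=0,\qquad
\limsup_{t\to1^-}\|\lambda_n\|_{[t-\delta_n(1-t),t]}<4\sqrt{b_n}.
\end{equation}
Let $\rho$ be a root of $P$ such that either $\rho\in\H$, or $\rho\in\R\setminus\overline{\{k_n\}}$ and $P'(\rho)>0$. Then the traces $\gamma_n^*$ of the chain driven by the functions $k_n\sqrt{1-t}$ satisfy $\gamma_n^*(t)-\rho\sim C_n(1-t)^{P'(\rho)/2}$ with $C_n\neq0$. For every $T<1$ close to $1$, there are a point $z_T$ and a continuous function $\Psi$, both independent of $n$, such that
$$g_T(\gamma_n(t))-z_T\sim C_ne^{\Psi(t)},\qquad \Psi(t)\sim\tfrac12P'(\rho)\log(1-t),\qquad\text{as }t\to1^-.$$
Here $\Re P'(\rho)>0$, and there are two cases.
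\begin{enumerate}
\item[\textup{(1)}] If $\rho\in\H$, then $z_T\in\H$. All traces converge to the interior point $f_T(z_T)$, with the same rate of spiralling as the $\gamma_n^*$.
\item[\textup{(2)}] If $\rho\in\R$, then $z_T$ and $\Psi$ are real and $C_n\in\H$. Each $g_T\circ\gamma_n$ meets $\R$ at $z_T$ non-tangentially, at the same angle $\arg C_n$ as $\gamma_n^*$.
\end{enumerate}
\end{thm}

No such statement holds at a double root. The examples in Theorem \ref{sharp}(2) satisfy \eqref{asymp} and are of that type.

We obtain the traces from a lower bound for the height of the backward flow, as Rohde, Tran and Zinsmeister \cite{RTZ} did for one slit. The main new step is the proof of that bound. A trajectory that stays too close to $\R$ cannot be crossed by a driving function. Averaging over the times that it spends near a suitable point then produces a function \eqref{P} without roots in $\H$.

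Section 2 recalls the distortion estimates and the backward flow. Section 3 deals with the roots of $P$ and proves Proposition \ref{constants}. Section 4 contains the height estimate and the proofs of the three theorems.

\section{Basic tools and preliminaries}

\subsection{Distortion of conformal mappings}
Let $d_\H$ be the hyperbolic distance with density $1/\Im w$, and let $D(w,r)$ denote an open Euclidean disc. For $f$ univalent in $\H$, put $R_f(w):=|f'(w)|\Im w$. Koebe's theorems (see \cite[\S1.3]{Pom}) give, with $\ell=d_\H(w,w')$,
\begin{equation}\label{koebe1}
e^{-2\ell}\le\frac{R_f(w')}{R_f(w)}\le e^{2\ell},\qquad |f(w')-f(w)|\le \ell e^{2\ell}R_f(w),
\end{equation}
and
\begin{equation}\label{koebe2}
f(D(w,r))\supset D\left(f(w),\tfrac r4|f'(w)|\right),\qquad 0<r\le\Im w.
\end{equation}

\subsection{The backward flow}
For $s\le t$, let $f_{s,t}:=g_s\circ f_t:\H\to\H$. For fixed $t$ and $w\in\H$, the function $z(v):=f_{t-v,t}(w)$, $0\le v\le t$, solves
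\begin{equation}\label{back}
\dot z(v)=\sum_n\frac{2b_n}{\lambda_n-z(v)},\qquad z(0)=w,
\end{equation}
where $b_n$ and $\lambda_n$ are evaluated at $t-v$. Write $Y:=\Im z$ and $E:=\sum_n4b_n|z-\lambda_n|^{-2}$. Taking imaginary parts, and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{speed}
\dot Y=\tfrac12EY,\qquad |\dot z|\le\sqrt{BE}\le 2B/Y.
\end{equation}
In particular, $Y$ increases. Differentiating \eqref{back} with respect to $w$ gives
\begin{equation}\label{J}
R_{f_{t-v,t}}(w)=Y(v)e^{-J(v)},\qquad J(v):=\int_0^v\sum_n\frac{4b_nY^2}{|z-\lambda_n|^4}\,dv',
\end{equation}
and so, by the chain rule,
\begin{equation}\label{chain}
R_{f_t}(w)=R_{f_{t-v}}(z(v))\,e^{-J(v)}.
\end{equation}
In forward time, \eqref{speed} shows that $H_t\supset\{\Im z>2\sqrt B\}$. It also shows that a solution of \eqref{LE} can cease to exist only when its imaginary part decreases to $0$.

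\section{Properties of the auxiliary function}

In this section $(b_n)_{n\in S}$ are summable positive numbers and $(k_n)_{n\in S}$ are arbitrary real numbers. We put
$$a_n:=2\sqrt{b_n},\qquad u_n(z):=\frac{a_n}{k_n-z},$$
and regard $a$ and $u(z)$ as vectors, with $\ell^2$ norm $|\cdot|_2$. For $z\in\H$,
\begin{equation}\label{Pu}
P(z)=z-\sum_na_nu_n(z),\qquad \Im P(z)=(1-|u(z)|_2^2)\Im z.
\end{equation}
Since the $k_n$ may accumulate, we need a notion of real root that does not presuppose analyticity.

\begin{define}
A real number $\xi$, different from all the $k_n$, is an \textit{exceptional root} of $P$ if $|u(\xi)|_2\le1$ and $\xi=\sum_na_nu_n(\xi)$.
\end{define}

Away from $\overline{\{k_n\}}$ this means that $P(\xi)=0$ and $P'(\xi)\ge0$, so that $\xi$ is not a standard root in the sense of \cite{TZ}. For separated sequences, the next lemma is contained in \cite[Section 3]{TZ}, whose partial fraction argument we use.

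\begin{lemma}\label{dichotomy}
The function $P$ has either a root in $\H$ or an exceptional root, but not both.
\end{lemma}

\begin{proof}
Suppose that $\beta\in\H$ is a root and $\xi$ is an exceptional root. Then $|u(\beta)|_2=1$ by \eqref{Pu}, and
$$0=\frac{P(\beta)-P(\xi)}{\beta-\xi}=1-\sum_nu_n(\beta)u_n(\xi).$$
Hence $|u(\beta)-u(\xi)|_2^2=|u(\xi)|_2^2-1\le0$. This gives $\beta=\xi$, which is absurd.

It remains to find $\zeta\in\overline\H$ with
\begin{equation}\label{root}
|u(\zeta)|_2\le1,\qquad \zeta=\sum_na_nu_n(\zeta).
\end{equation}
First let $S$ be finite. A root in $\H$ satisfies \eqref{root}, and so does a multiple real root. If all the roots $\xi_j$ are real and simple, then $1/P(z)=\sum_j1/(P'(\xi_j)(z-\xi_j))$. Multiplying by $z$ and letting $z\to\infty$, we get $\sum_j1/P'(\xi_j)=1$. So $P'(\xi_j)>0$ for some $j$, and this root satisfies \eqref{root}.

If $S$ is infinite, let $\zeta_N$ solve \eqref{root} for the first $N$ indices. Then $|\zeta_N|\le|a|_2$, and $|\zeta_N-k_n|\ge a_n$ for these indices. The terms with $n>M$ contribute at most $(\sum_{n>M}a_n^2)^{1/2}$ to the sum, uniformly in $N$. Together with Fatou's lemma, this shows that every limit point of $(\zeta_N)$ satisfies \eqref{root}.
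\end{proof}

\begin{proof}[Proof of Proposition \ref{constants}]
(1) The roots of $P$ are those of $z^2-kz+4b$.

(2) Let $|k_n|<\sqrt2a_n$ for all $n$, and suppose that $\xi$ is an exceptional root. After a reflection, $\xi\ge0$. Put $X_n:=|k_n-\xi|$ and $p_n:=\sqrt2a_n/X_n$. Then
$$\sum_np_n^2\le2,\qquad |k_n|<p_nX_n,\qquad 2\xi=\sum_{k_n>\xi}p_n^2X_n-\sum_{k_n<\xi}p_n^2X_n.$$
By the last identity, $k_m>\xi$ for some $m$. For such an index $\xi+X_m<p_mX_m$, so $p_m>1$ and $X_m>\xi/(p_m-1)$. In particular, $m$ is unique.

Write $p:=p_m$ and $q:=\sqrt{2-p^2}<1$. For $n\ne m$ we have $p_n\le q$ and $X_n-\xi=-k_n<qX_n$, so $X_n<\xi/(1-q)$. Since $\sum_{n\neq m}p_n^2\le q^2$,
$$2\xi>\xi\left(\frac{p^2}{p-1}-\frac{q^2}{1-q}\right)=\xi\left(2+p+q+\frac1{p-1}-\frac1{1-q}\right).$$
But $p^2+q^2=2$ implies $p+q\le2$, that is, $p-1\le1-q$. So the right-hand side is at least $2\xi$, a contradiction. By Lemma \ref{dichotomy}, $P$ has a root in $\H$.

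(3) For $k_1=-k_2=2\sqrt2\sqrt b$ we get $P(z)=z^3/(z^2-8b)$. The claim follows from this and (2).
\end{proof}

Thus Lind's constant comes from a double root, which is a tangential intersection. The constant $2\sqrt2$ comes from a triple root, which is an orthogonal intersection and cannot occur for one slit.

\section{The chordal Loewner flow}

\subsection{The height of the backward flow}
The following lemma is the core of the article. It concerns a sequence of backward flows, each of which approaches $\R$ more closely, relative to parabolic scaling, than the last.

\begin{lemma}\label{blowup}
For $j\ge1$, let $z^j:[0,1]\to\H$ solve
$$\dot z^j(v)=\sum_n\frac{2b_n^j(v)}{\lambda_n^j(v)-z^j(v)},\qquad \Re z^j(0)=0,$$
where $\lambda^j_n$ and $b_n^j>0$ are continuous and $\sum_n\sup_{j,v}b_n^j(v)\le B$. Assume that:
\begin{enumerate}
\item[\textup{(i)}] for each $n$, $b_n^j$ converges uniformly to a constant $b_n>0$;
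\item[\textup{(ii)}] for each $n$, either $\min_v|\lambda_n^j(v)|\to+\infty$, or else $\lambda_n^j(0)$ has a finite limit and $\limsup_j\|\lambda_n^j\|\le L_n<+\infty$;
\item[\textup{(iii)}] $c_j:=\Im z^j(1)\to0$, and $\Im z^j(v)\ge c_j\sqrt v$ on $[0,1]$.
\end{enumerate}
If $S:=\{n:\lambda_n^j(0)\to0\}$ is non-empty, then $(b_n,L_n)_{n\in S}$ is not subcritical.
\end{lemma}

\begin{proof}
We suppress $j$ and use the variable $\sigma=\log v\le0$. Put
$$\zeta=\xi+i\eta:=\frac{z^j(v)}{\sqrt v},\quad \kappa_n:=\frac{\lambda^j_n(v)}{\sqrt v},\quad a_n:=2\sqrt{b_n^j(v)},\quad u_n:=\frac{a_n}{\kappa_n-\zeta}.$$
Then $|a|_2^2\le4B$, and the equation becomes
\begin{equation}\label{scaled}
2\xi'=\sum_na_n\Re u_n-\xi,\qquad 2\eta'=(|u|_2^2-1)\eta.
\end{equation}
By (iii), $\eta(\sigma)\ge\eta(0)$. Integrating the second equation, we obtain
\begin{equation}\label{energy}
\int_{-T}^0|u|_2^2\,d\sigma\le T\qquad\text{for all }T>0.
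\end{equation}

\textit{Step 1: the range of $\xi$.} Since $e^{\sigma/2}\xi(\sigma)\to0$ as $\sigma\to-\infty$,
$$\xi(\sigma)=\int_0^{+\infty}\tfrac12e^{-r/2}\sum_n(a_n\Re u_n)(\sigma-r)\,dr.$$
The Cauchy--Schwarz inequality, an integration by parts and \eqref{energy} give
\begin{equation}\label{range}
\begin{split}
\xi(\sigma)^2&\le4B\int_0^{+\infty}\tfrac12e^{-r/2}|u(\sigma-r)|_2^2\,dr\\
&\le B\int_0^{+\infty}e^{-r/2}(|\sigma|+r)\,dr=2B(|\sigma|+2).
\end{split}
\end{equation}

\textit{Step 2: the driving functions do not cross the trajectory.} Fix $T\ge1$ and $n\in S$, and let $Z:=z^j-\lambda_n^j$. In the notation of \eqref{speed}, inequality \eqref{energy} reads $\int_{e^{-T}}^1E\,dv\le T$. As $|\dot z^j|^2\le BE$, we get $\|Z\|_{[e^{-T},1]}\le M:=\sqrt{BT}+L_n+1$ for large $j$. Every $v\in[e^{-T},1]$ is an endpoint of a subinterval of length $\frac14$. Once $b_n^j\ge b_n/2$, integrating the $n$-th term of $E$ over this subinterval yields
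$$T\ge\int_0^{1/4}\frac{b_n\,dr}{|Z(v)|^2+M^2r}=\frac{b_n}{M^2}\log\left(1+\frac{M^2}{4|Z(v)|^2}\right).$$
So $|Z|$ is bounded below on $[e^{-T},1]$, uniformly for large $j$, whereas $\Im Z\le c_j\to0$.

Consequently, for each integer $T\ge2$ we can choose $j=j(T)\ge T$ such that on $[-T,0]$ we have $\eta\le1/T$ and
\begin{equation}\label{nocross}
|\kappa_n-\xi|\ge T\eta,\qquad|\kappa_n|\le L_n+1/T\qquad(n\in S,\ n\le T).
\end{equation}
The second bound holds because $|\kappa_n|\le e^{T/2}|\lambda_n^j(0)|+\|\lambda_n^j\|$. By the first, $\kappa_n-\xi$ has constant sign on $[-T,0]$, and hence so does $\Re u_n$.

From now on $j=j(T)$ and $T\to+\infty$. By (ii), for every $n\notin S$,
\begin{equation}\label{far}
|\kappa_n|\to+\infty\quad\text{uniformly on }[-T,-\sqrt T].
\end{equation}
By (i) and dominated convergence, $\sup_\sigma|a(\sigma)-a^*|_2\to0$, where $a_n^*:=2\sqrt{b_n}$.

\textit{Step 3: averaging near one point.} By \eqref{range}, we can cover $\xi([-T,0])$ by $O(T^{3/4})$ disjoint intervals $I$ of length $T^{-1/4}$. Let
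$$A_I:=\{\sigma\in[-T,-\sqrt T]:\xi(\sigma)\in I\}.$$
The sets $A_I$ of measure at least $1$ have total measure $T-O(T^{3/4})$. By \eqref{energy}, one of them, say $A=A_I$, satisfies
$$\big\langle|u|_2^2\big\rangle\le1+O(T^{-1/4}),$$
where $\langle\cdot\rangle$ denotes the mean over $A$. Since $\xi$ is $C^1$, a change of variables gives
$$|\langle\xi'\rangle|\le\left|\int_{-T}^{-\sqrt T}\mathbf 1_I(\xi)\,\xi'\,d\sigma\right|=\left|\int_{\xi(-T)}^{\xi(-\sqrt T)}\mathbf 1_I(x)\,dx\right|\le T^{-1/4}.$$
Along a subsequence, the vectors $\langle\Re u\rangle$ converge weakly in $\ell^2$ to some $u^*$ with $|u^*|_2\le1$. Averaging the first equation in \eqref{scaled}, we find
$$\langle\xi\rangle\to\xi^*:=\sum_na_n^*u_n^*.$$
As $|I|\to0$ and $\eta\le1/T$, it follows that $\zeta\to\xi^*$ uniformly on $A$. By \eqref{far}, $u_n^*=0$ for $n\notin S$.

Now let $n\in S$. By \eqref{nocross}, uniformly on $A$,
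$$(\kappa_n-\xi)\Re u_n=\frac{a_n(\kappa_n-\xi)^2}{(\kappa_n-\xi)^2+\eta^2}\to a_n^*.$$
Hence $\langle\kappa_n\Re u_n\rangle\to a_n^*+\xi^*u_n^*$. Because $\Re u_n$ has constant sign,
$$|\langle\kappa_n\Re u_n\rangle|\le(L_n+1/T)\,|\langle\Re u_n\rangle|.$$
In the limit, $|a_n^*+\xi^*u_n^*|\le L_n|u_n^*|$. Therefore $u_n^*\neq0$, and $k_n:=\xi^*+a_n^*/u_n^*$ lies in $[-L_n,L_n]$. For the data $(b_n,k_n)_{n\in S}$, the point $\xi^*$ is an exceptional root. By Lemma \ref{dichotomy}, the corresponding function $P$ has no root in $\H$.
\end{proof}

\begin{proposition}\label{height}
Under the hypothesis of Theorem \ref{main}, for every $m$ there is $c>0$ such that
$$\Im f_{t-v,t}(\lambda_m(t)+iy)\ge c\sqrt v\qquad(0\le v\le t\le1,\ y>0).$$
\end{proposition}

\begin{proof}
The left-hand side increases with $v$, so it suffices to find $c,\delta>0$ for which the estimate holds when $v\le\delta$. Suppose that there are none. Then for each $j$ there is a trajectory $z_j(v)=f_{t_j-v,t_j}(\lambda_m(t_j)+iy_j)$ with a first time $v_j\in(0,1/j]$ at which $\Im z_j(v_j)=\sqrt{v_j}/j$. For $0\le v\le1$, put $b_n^j(v):=b_n(t_j-v_jv)$ and
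\begin{equation}\label{rescale}
z^j(v):=\frac{z_j(v_jv)-\lambda_m(t_j)}{\sqrt{v_j}},\qquad \lambda_n^j(v):=\frac{\lambda_n(t_j-v_jv)-\lambda_m(t_j)}{\sqrt{v_j}}.
\end{equation}
After a diagonal extraction, $t_j\to t_*$ and every $\lambda_n^j(0)$ converges in $[-\infty,+\infty]$. Lemma \ref{blowup} applies with $c_j=1/j$, $b_n=b_n(t_*)$ and $L_n=L_n(t_*)$. The set $S$ contains $m$, and $\lambda_n(t_*)=\lambda_m(t_*)$ for all $n\in S$. This contradicts admissibility at $t_*$.
\end{proof}

\subsection{Quasislits}
Throughout this subsection the hypothesis of Theorem \ref{main} holds, and $G$ is a finite union of graphs of driving functions. By compactness, every $\|\lambda_n\|$ is finite. The constants implicit in $\lesssim$ and $\asymp$ depend only on the equation and on $G$. By Proposition \ref{height} and \eqref{speed}, there are $0<c\le1\le M$ such that
\begin{equation}\label{cone}
\Im f_{s,t}(x+iy)\ge c\sqrt{t-s},\qquad|f_{s,t}(x+iy)-x-iy|\le M\sqrt{t-s}
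\end{equation}
for all $(t,x)\in G$, $s\le t$ and $y>0$. For any $p=(t,x)\in[0,1]\times\R$ and $r>0$, we write $\Delta(p,r):=R_{f_t}(x+ir)$.

\begin{lemma}\label{Delta}
\textup{(1)} If $p=(t,x)$ and $q=(s,x')$ are points of $[0,1]\times\R$ with $d(p,q)\le r$, then
$$\Delta(p,r)\asymp\Delta(q,r),\qquad|f_t(x+ir)-f_s(x'+ir)|\lesssim\Delta(p,r).$$
In particular, $\Delta(p,r)\asymp r$ whenever $r^2\ge t$.

\textup{(2)} There is $\alpha\in(0,1]$ such that, for $p\in G$ and $0<y\le r$,
$$(y/r)^2\le\frac{\Delta(p,y)}{\Delta(p,r)}\lesssim(y/r)^\alpha.$$
\end{lemma}

\begin{proof}
(1) Let $s\le t$ and $w:=f_{s,t}(x+ir)$. Along this trajectory $Y\ge r$, so $|w-x-ir|\le2Br$ and $J(t-s)\le4B$. Thus $d_\H(w,x'+ir)\le2B+1$, and both claims follow from \eqref{koebe1} and \eqref{chain}. For the last assertion, take $q=(0,x)$.

(2) The lower bound is \eqref{koebe1}. For the upper bound, let $p=(t,x)$ with $x=\lambda_m(t)$, and suppose first that $r^2\le t$. Let $z(v)$ be the backward trajectory from $x+iy$. For $y^2\le v\le r^2$, \eqref{cone} gives
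$$Y(v)\ge c\sqrt v,\qquad|z(v)-\lambda_m(t-v)|\le(1+M+\|\lambda_m\|)\sqrt v.$$
Hence the $m$-th term of the integrand in \eqref{J} is at least $\alpha/(2v)$, for a suitable $\alpha\in(0,1]$. It follows that
\begin{equation}\label{decay}
e^{-J(r^2)}\le(y/r)^\alpha.
\end{equation}
The point $z(r^2)$ is at bounded hyperbolic distance from $x+ir$. By \eqref{koebe1} and (1), $R_{f_{t-r^2}}(z(r^2))\asymp\Delta(p,r)$, and \eqref{chain} gives the claim.

If $\sqrt t\le y\le r$, the claim follows from the last assertion of (1). If $y<\sqrt t<r$, we combine the two previous cases.
\end{proof}

Let $p=(t,x)\in G$. Since $|f_t'(x+iy)|=\Delta(p,y)/y$, the lemma shows that the limit $\Gamma(p):=\lim_{y\to0^+}f_t(x+iy)$ exists, and that
\begin{equation}\label{tip}
|\Gamma(p)-f_t(x+ir)|\lesssim\Delta(p,r)\qquad(r>0).
\end{equation}
As a boundary value of $f_t$, the point $\Gamma(p)$ is not in $H_t$. For $s<t$, by \eqref{cone}, $f_{s,t}(x+iy)$ has a limit point $w\in\H$ as $y\to0^+$, and $f_s(w)=\Gamma(p)$. Thus $\Gamma(p)\in H_s$ and
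\begin{equation}\label{cone2}
\Im g_s(\Gamma(p))\ge c\sqrt{t-s},\qquad|g_s(\Gamma(p))-x|\le M\sqrt{t-s}.
\end{equation}

\begin{lemma}\label{twopoint}
For distinct $p,q\in G$ we have $|\Gamma(p)-\Gamma(q)|\asymp\Delta(p,d(p,q))$.
\end{lemma}

\begin{proof}
Let $p=(t,x)$, $q=(s,x')$ and $r=d(p,q)$. The upper bound follows from \eqref{tip} and Lemma \ref{Delta}(1). For the lower bound we may assume that $s\le t$. Put $t_0:=t-(r/4M)^2$, and note that $|x-x'|=r$ whenever $s>t_0$.

If $t_0<0$, then $|\Gamma(p)-x|$ and $|\Gamma(q)-x'|$ are at most $r/4$ by \eqref{cone2}. Hence $|\Gamma(p)-\Gamma(q)|\ge r/2\asymp\Delta(p,r)$.

If $t_0\ge0$, let $w:=g_{t_0}(\Gamma(p))$ and $r':=cr/(4M)$. Then $r'\le\Im w\le|w-x|\le r/4$. We claim that $\Gamma(q)\notin f_{t_0}(D(w,r'))$. For $s\le t_0$ this holds because $\Gamma(q)\notin H_{t_0}$. For $s>t_0$, \eqref{cone2} gives $|g_{t_0}(\Gamma(q))-w|\ge r/2$. Now \eqref{koebe2}, \eqref{koebe1} and Lemma \ref{Delta}(1) yield
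\[|\Gamma(p)-\Gamma(q)|\ge\tfrac14r'|f_{t_0}'(w)|\asymp\Delta((t_0,x),r)\asymp\Delta(p,r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from Lemmas \ref{twopoint} and \ref{Delta}(2).

On a single graph, $d\asymp\sqrt{|t-s|}$. Since $\Delta(p,1)\asymp1$, the same two lemmas give $|\gamma_n(t)-\gamma_n(s)|\lesssim|t-s|^{\alpha/2}$. By (2), $\gamma_n$ is simple and $|\gamma_n(s')-\gamma_n(s)|\lesssim|\gamma_n(t)-\gamma_n(s)|$ for $s\le s'\le t$. By \eqref{cone2} with $s=0$, it stays in a non-tangential cone at $\gamma_n(0)$. This proves (1).

For (3), let $F:=\overline{\bigcup_n\gamma_n([0,t])}$. The domain $H_t$ does not meet $F$, so it suffices to show that $\H\cap\partial H_t\subset F$. Suppose instead that some closed disc $V\subset\H\setminus F$ has its centre $z_0$ on $\partial H_t$. Define
$$U:=\Im g_t\ \text{ on }H_t,\qquad\Pi_{n,s}:=\frac{\Im g_s}{|g_s-\lambda_n(s)|^2}\ \text{ on }H_s,$$
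and extend both functions by zero. By \eqref{LE} and the last remark of Section 2,
\begin{equation}\label{potential}
U(z)=\Im z-\int_0^t\sum_n2b_n(s)\Pi_{n,s}(z)\,ds\qquad\text{for all }z\in\H.
\end{equation}

Fix $n$ and $s\le t$, and put $w_y:=\lambda_n(s)+iy$. The Green function of $H_s$ with pole $f_s(w_y)$ is
$$\mathcal G_y=\frac12\log\left(1+\frac{4y\Im g_s}{|g_s-w_y|^2}\right).$$
Extended by zero, it is subharmonic away from its pole. By \eqref{koebe1} and Lemma \ref{Delta}(2), the sets $f_s(D(w_y,y/2))$ shrink to $\gamma_n(s)\notin V$ as $y\to0^+$. For small $y$ we therefore have $|g_s-\lambda_n(s)|\le3|g_s-w_y|$ on $V\cap H_s$, and so $\mathcal G_y/(2y)\le9\Pi_{n,s}$ on $V$. Moreover, $\mathcal G_y/(2y)\to\Pi_{n,s}$ pointwise. Hence $\Pi_{n,s}(z_0)$ is at most the area mean of $\Pi_{n,s}$ over $V$. This follows by dominated convergence when the mean is finite, and is trivial otherwise.

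By \eqref{potential} and Tonelli's theorem, $U(z_0)$ is at least the mean of $U$ over $V$. That mean is positive, because $V$ contains an open subset of $H_t$. But $U(z_0)=0$, a contradiction.
\end{proof}

\subsection{Beyond the threshold}
From now on the weights are constant. Following \cite{KNK, LMR}, we use the time $\sigma=-\log(1-t)$, with inverse $t(\sigma)$, and write $\lambda_n(t)=\kappa_n(\sigma)\sqrt{1-t}$. For $\zeta(\sigma)=g_t(z)/\sqrt{1-t}$, equation \eqref{LE} becomes
\begin{equation}\label{ODE}
2\zeta'=P_\sigma(\zeta),\qquad P_\sigma(z):=z+\sum_n\frac{4b_n}{z-\kappa_n(\sigma)}.
\end{equation}
By scaling, Theorem \ref{main} is also available on every interval $[0,T]$ on which the equation is admissible.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $k_n\in[-L_n,L_n]$ such that $P$ has no root in $\H$.

(1) Take $\lambda_n(t)=k_n\sqrt{1-t}$, so that $\|\lambda_n\|=|k_n|$. By scaling, $f_{1-v,1}(iy)=\sqrt vf_1(iy/\sqrt v)$. Suppose that $f_1(iy)\to\beta\in\H$. Then these solutions of \eqref{back} converge to $\beta\sqrt v$, uniformly for $\frac12\le v\le1$. So $\beta\sqrt v$ is itself a solution, which means that $P(\beta)=0$, a contradiction.

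(2) We first pass to a double root. Replace $k_n$ by $\theta k_n$, where $0\le\theta\le1$. The set of $\theta$ for which there is a root $\beta_\theta\in\H$ is relatively open, contains $0$ and omits $1$. Let $\theta_0$ be the first value that it omits. In the notation of Section 3, the roots $\beta_\theta$ satisfy \eqref{root} with $|u|_2=1$. Let $\theta\uparrow\theta_0$ along a sequence for which $\beta_\theta$ converges. The limit is real, and $S$ is finite. We thus obtain a real unit vector $u$ with non-zero entries such that the numbers
$$k_n(u):=\sum_ma_mu_m+X_n,\qquad X_n:=a_n/u_n,$$
satisfy $|k_n(u)|\le L_n$. The zero set of a non-zero homogeneous polynomial is nowhere dense on the unit sphere. After a small change of $u$, we may therefore assume that $|k_n(u)|<L_n+\epsilon$, that the $X_n$ are distinct, and that
$$\nu:=\sum_n\frac{4b_n}{X_n^3}=\sum_n\frac{u_n^3}{a_n}\neq0.$$

Next we prescribe one trajectory of \eqref{ODE}. By the implicit function theorem, there is a smooth function $\phi(\eta)$ near $0$ such that $\phi(0)=1$ and
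$$\sum_n\frac{4b_n}{\phi^2X_n^2+\eta^2}=1+2\eta.\qquad\text{Put}\quad W(\eta):=\sum_n\frac{4b_n\phi X_n}{\phi^2X_n^2+\eta^2}.$$
For a large constant $\sigma_0$, define $\eta(\sigma):=1/(\sigma+\sigma_0)$ and
$$\xi(\sigma):=\int_0^{+\infty}\tfrac12e^{-r/2}W(\eta(\sigma+r))\,dr,\qquad\kappa_n:=\xi+\phi(\eta)X_n.$$
Then $2\xi'=\xi-W(\eta)$ and $\eta'=-\eta^2$. So $\zeta:=\xi+i\eta$ satisfies
$$P_\sigma(\zeta)=\xi-W(\eta)-2i\eta^2=2\zeta'.$$
In other words, $g_t(z_0)=\zeta(\sigma)\sqrt{1-t}$ for $z_0:=\zeta(0)$ and all $t<1$.

The derivative of $\lambda_n$ with respect to the variable $\sqrt{1-t}$ is $\kappa_n-2\kappa_n'$. It tends to $k_n(u)$ uniformly as $\sigma_0\to+\infty$. Hence $\|\lambda_n\|\le\sup|\kappa_n-2\kappa_n'|\le L_n+\epsilon$ for large $\sigma_0$. For $t<1$ the driving functions are smooth and distinct. By Theorem \ref{main}, $K_t$ is then a union of disjoint slits.

By \eqref{J}, $R_{f_t}(g_t(z_0))=\Im z_0\exp(-\int_0^\sigma O(\eta^2))$, which is bounded below. By \eqref{koebe2}, a fixed disc centred at $z_0$ lies in $H_t$ for all $t<1$. On the other hand,
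$$\frac{d}{d\sigma}\arg g_t'(z_0)=-\Im\sum_n\frac{2b_n}{(\phi X_n-i\eta)^2}=-\nu\eta+O(\eta^2),$$
so $|\arg g_t'(z_0)|\to+\infty$ as $t\to1^-$.

It remains to transfer this rotation to the traces. For $t<1$, the map $f_t$ extends continuously to $\overline\H$. Let
$$A_t(w):=\arg\frac{f_t(w)-z_0}{w-g_t(z_0)}$$
be the branch that vanishes at infinity. It is a bounded harmonic function. It depends continuously on $t$, because $|f_t(w)-w|\le2B/\Im w$ for all $t$. Thus $A_t(g_t(z_0))=-\arg g_t'(z_0)$. On the tree $\R\cup K_t$, take the continuous branch of $\arg(z-z_0)$ with values in $(-\pi,0)$ on $\R$. For real $x$ we then have $A_t(x)=\arg(f_t(x)-z_0)-\arg(x-g_t(z_0))$, with the last argument in $(-\pi,0)$. The maximum principle gives
$$|\arg g_t'(z_0)|\le\pi+\sup_{z\in\R\cup K_t}|\arg(z-z_0)|.$$
So $\arg(\gamma_n(t)-z_0)$ is unbounded for some $n$, while $\gamma_n$ avoids a disc centred at $z_0$.
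\end{proof}

\subsection{Spirals and non-tangential intersections}
We now assume the hypotheses of Theorem \ref{stable}. For $\tau\le\sigma$, let $\varphi_{\tau,\sigma}$ send the value of a solution of \eqref{ODE} at time $\sigma$ to its value at time $\tau$. On $\H$,
$$\varphi_{\tau,\sigma}(z)=e^{\tau/2}f_{t(\tau),t(\sigma)}(e^{-\sigma/2}z).$$
Let $\Phi_{\sigma-\tau}$ be the corresponding map for the autonomous equation $2\zeta'=P(\zeta)$. By \eqref{asymp}, $P_\sigma\to P$ uniformly on sets at positive distance from $\{k_n\}$. Hence, for each $h>0$, $\varphi_{\sigma-h,\sigma}\to\Phi_h$ locally uniformly in $\H$ as $\sigma\to+\infty$.

Fix $m$. For $\tau<\sigma$ and $h>0$, put
\begin{align*}
w(\tau,\sigma)&:=e^{\tau/2}g_{t(\tau)}(\gamma_m(t(\sigma)))=\lim_{y\to0^+}\varphi_{\tau,\sigma}(\kappa_m(\sigma)+iy),\\
w_h&:=\gamma_m^*(t(h))=\lim_{y\to0^+}\Phi_h(k_m+iy).
\end{align*}
These points exist and lie in $\H$, by Theorem \ref{main} and \eqref{cone2}.

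\begin{lemma}\label{tips}
For every $h>0$, $w(\sigma-h,\sigma)\to w_h$ as $\sigma\to+\infty$.
\end{lemma}

\begin{proof}
We claim that the estimate of Proposition \ref{height} holds with a single constant $c$ for all $t\in[1-\delta,1)$ and $v\le\delta(1-t)$, provided that $\delta$ is small. Otherwise we perform the rescaling \eqref{rescale} with $t_j\to1$ and $v_j/(1-t_j)\to0$. Since $k_n\neq k_m$, \eqref{asymp} gives $\min|\lambda_n^j|\to+\infty$ for $n\neq m$. It also gives $\limsup_j\|\lambda_m^j\|<4\sqrt{b_m}$. Then Lemma \ref{blowup}, with $S=\{m\}$, contradicts Proposition \ref{constants}(1).

We may take $\delta\le\delta_m$. For $t$ close to $1$ and $r^2\le\delta(1-t)$, the proof of \eqref{decay} now applies with constants independent of $t$. By \eqref{J},
$$y|f_{t-r^2,t}'(\lambda_m(t)+iy)|\le Cr(y/r)^\alpha\qquad(0<y\le r).$$
Suppose that $e^h-1\le\delta$. Taking $r^2=(e^h-1)(1-t)$ and integrating in $y$, we obtain
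$$|\varphi_{\sigma-h,\sigma}(\kappa_m(\sigma)+iy)-w(\sigma-h,\sigma)|\le C'y^\alpha$$
for small $y$, uniformly for large $\sigma$. Letting $\sigma\to+\infty$ and then $y\to0^+$ proves the lemma for small $h$. The general case follows from the identity $w(\sigma-h,\sigma)=\varphi_{\sigma-h,\sigma-h_0}(w(\sigma-h_0,\sigma))$ with $h_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $\mu:=P'(\rho)/2$. If $\rho\in\H$, then \eqref{Pu} gives $\Re\mu=\sum_n4b_n(\Im\rho)^2|\rho-k_n|^{-4}$. So $\Re\mu>0$ in both cases.

Let $V$ be a small closed disc centred at $\rho$, at positive distance from $\{k_n\}$, and contained in $\H$ if $\rho\in\H$. Choose $\sigma_1$ so large that, for $\sigma\ge\sigma_1$, the functions $P_\sigma$ and $P$ are holomorphic near $V$, with uniformly bounded second derivatives on $V$, and
$$\Re P_\sigma'\ge\Re\mu\ \text{ on }V,\qquad|P_\sigma(\rho)|<\operatorname{radius}(V)\Re\mu.$$
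The vector field $P_\sigma$ points outwards on $\partial V$, so the backward flow preserves $V$. Let $\zeta_1\neq\zeta_2$ be solutions that lie in $V$ on $[\tau,\sigma]$, where $\tau\ge\sigma_1$. Their difference $Z=\zeta_1-\zeta_2$ satisfies $2Z'/Z=\int_0^1P_r'(\zeta_2+xZ)\,dx$ at time $r$. Hence $|Z(r)|\le e^{-(\sigma-r)\Re\mu/2}|Z(\sigma)|$. The bound on $P''_r$ then gives
\begin{equation}\label{linear}
Z(\tau)=Z(\sigma)\exp\left(-\frac12\int_\tau^\sigma P_r'(\zeta_2(r))\,dr+O(|Z(\sigma)|)\right),
\end{equation}
with a constant independent of $\tau$ and $\sigma$.

As $\sigma\to+\infty$, the nested compact sets $\varphi_{\tau,\sigma}(V)$ shrink to a point $\zeta_*(\tau)$. The function $\zeta_*$ is the only solution that remains in $V$ for all large times. The same argument with smaller discs shows that $\zeta_*(\tau)\to\rho$. If $\rho$ is real, then $\zeta_*$ is real by symmetry.

We first treat the autonomous equation, for which \eqref{linear} holds as well. We have $\Phi_h\to\rho$ on $V$, and hence on $\H$ by Vitali's theorem. Since $w_{h+h'}=\Phi_{h'}(w_h)$, it follows that $w_h\to\rho$. Also $w_h\neq\rho$: the point $w_h$ lies in $\H\setminus\Phi_h(\H)$, while $\rho$ is either real or a fixed point of $\Phi_h$ in $\H$. By \eqref{linear}, for large $h$ and all $h'>0$,
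$$e^{\mu(h+h')}(w_{h+h'}-\rho)=e^{\mu h}(w_h-\rho)\,e^{O(|w_h-\rho|)}.$$
So $C_m:=\lim_{h\to+\infty}e^{\mu h}(w_h-\rho)$ exists and is non-zero. This is the assertion about $\gamma_m^*$.

In the same way, $e^{\mu h}(\Phi_h-\rho)$ converges uniformly on $V$ to a function $\chi$ with $\chi'(\rho)=1$. If $\rho$ is real, then so is $\mu$, and $\Im\chi\ge0$ on $V\cap\H$. As $\chi$ is not constant, $\Im\chi>0$ in the interior of this set. Thus $C_m=e^{\mu h}\chi(w_h)\in\H$, where $h$ is any large number.

Finally, fix $\tau\ge\sigma_1$ and put
$$T:=t(\tau),\qquad z_T:=e^{-\tau/2}\zeta_*(\tau),\qquad\Psi(t(\sigma)):=-\frac\tau2-\frac12\int_\tau^\sigma P_r'(\zeta_*(r))\,dr.$$
These do not depend on $m$, and $\Psi(t)\sim\mu\log(1-t)$. Fix $h$ so large that $w_h$ is interior to $V$. By Lemma \ref{tips}, $w(\sigma-h,\sigma)\in V$ for large $\sigma$, and $Z:=w(\sigma-h,\sigma)-\zeta_*(\sigma-h)$ tends to $w_h-\rho$. Apply \eqref{linear} on $[\tau,\sigma-h]$ to the solutions $w(\cdot,\sigma)$ and $\zeta_*$. With $t=t(\sigma)$, we obtain
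$$\big(g_T(\gamma_m(t))-z_T\big)e^{-\Psi(t)}=Z\exp\left(\frac12\int_{\sigma-h}^\sigma P_r'(\zeta_*(r))\,dr+O(|Z|)\right).$$
As $t\to1^-$, the left-hand side therefore stays bounded, and each of its limit points has the form $e^{\mu h}(w_h-\rho)e^{O(|w_h-\rho|)}$. Letting $h\to+\infty$, we conclude that it converges to $C_m$. If $\rho\in\H$, then $z_T\in\H$ because $V\subset\H$. If $\rho\in\R$, then $z_T$ and $\Psi$ are real because $\zeta_*$ is real. This proves both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HM} V. O. Healey and G. Menon, \textit{Scaling limits of branching Loewner evolutions and the Dyson superprocess}, arXiv:2310.02858.

\bibitem{KNK} W. Kager, B. Nienhuis and L. P. Kadanoff, \textit{Exact solutions for Loewner evolutions}, J. Stat. Phys. \textbf{115} (2004), 805--822.

\bibitem{Lind} J. Lind, \textit{A sharp condition for the Loewner equation to generate slits}, Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 143--158.

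\bibitem{LMR} J. Lind, D. E. Marshall and S. Rohde, \textit{Collisions and spirals of Loewner traces}, Duke Math. J. \textbf{154} (2010), 527--573.

\bibitem{MR} D. E. Marshall and S. Rohde, \textit{The Loewner differential equation and slit mappings}, J. Amer. Math. Soc. \textbf{18} (2005), 763--778.

\bibitem{Pom} Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{RTZ} S. Rohde, H. Tran and M. Zinsmeister, \textit{The Loewner equation and Lipschitz graphs}, Rev. Mat. Iberoam. \textbf{34} (2018), 937--948.

\bibitem{Sch} S. Schleissinger, \textit{The multiple-slit version of Loewner's differential equation and pointwise H\"older continuity of driving functions}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 191--201.

\bibitem{TT} M. Technau and N. Technau, \textit{A Loewner equation for infinitely many slits}, Comput. Methods Funct. Theory \textbf{17} (2017), 255--272.

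\bibitem{Th} E. K. Theodosiadis, \textit{Explicit multi-slit Loewner flows and their geometry}, arXiv:2210.11396.

\bibitem{TZ} E. K. Theodosiadis and K. Zarvalis, \textit{Geometric description of some Loewner chains with infinitely many slits}, arXiv:2309.12517.

\end{thebibliography}

\end{document}
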